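# The largest Lyapunov exponent counts the rearrangements of a pinned Frenkel-Kontorova chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ac+dc driven Frenkel-Kontorova model with asymmetric deformable substrate potential is studied analytically. Simulations have found a few jumps of its largest Lyapunov exponent in the pinning regime. For strong pinning we determine all of them. At every rational winding number, integers included, the exponent jumps exactly once for each particle that starts in a wide well. At every irrational winding number it jumps infinitely often, and its zeros form a Cantor set of dimension at most $1/2$. For one of the simulated parameter sets we prove that there are at least $2q-2$ rearrangements at winding number $1/q$. For arbitrary parameters, the exponent of a finite chain vanishes at every rearrangement, both in the pinning regime and on Shapiro steps. This last result and the strong pinning results persist for small mass.

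## I. INTRODUCTION

Charge density waves, Josephson junction arrays and colloids in optical lattices all exhibit pinning and mode locking under combined dc and ac forces. The dissipative Frenkel-Kontorova (FK) chain is a standard microscopic model of these effects [1]. Its overdamped dynamics preserves the order between configurations [2], and this property underlies the rigorous theory of its sliding and synchronized states [3–5]. The asymmetric deformable potential (ASDP) [6] adds a further degree of freedom, because wide and narrow wells alternate in it.

The largest Lyapunov exponent (LE) has been used to locate depinning and Shapiro steps [7]. Mali *et al.* [8] found numerically that with the ASDP it also jumps inside the pinning regime, and they traced the jumps to changes of the chain configuration. In the examples shown there, one or two jumps occur. The number was reported to grow with the deformation and with $q$ at winding number $\omega=1/q$. No jumps were seen for integer $\omega$ or for small deformation. No formula for the number was given, and incommensurate chains were not considered.

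Several related results are known. Jumps below threshold have been described as saddle-node bifurcations of a soft mode, in random media [9] and in the FK chain [10]. Baesens and MacKay constructed the families of ordered states of undriven chains with several wells per period and studied their bifurcations [11]. Complete devil's staircases are known for the ground states of piecewise parabolic multi-well models [12,13]. To our knowledge, the jumps of the driven chain have not been counted, nor has the set of forces at which they occur been determined.

The present paper proves three results. Theorem 1 shows that the largest LE misses no rearrangement of a finite chain. It is a rigorous form of the picture in [8–10], obtained by standard Perron-Frobenius arguments. Theorem 2 shows that the number of rearrangements is unbounded at parameters simulated in [8]. Theorem 3, the main result, finds all zeros of the largest LE for strong pinning and every winding number. One step of its proof glues ordered configurations together, in the spirit of Mather [14].

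Section II sets up the model, Sec. III contains the theorems and their proofs, and Sec. IV concludes. Inertia is treated in the Appendix.

## II. MODEL

The overdamped chain obeys

$$\dot u_l=u_{l+1}+u_{l-1}-2u_l-f(u_l)+F+a(t),\qquad a(t)=F_{\rm ac}\cos 2\pi\nu_0t,\tag{1}$$

where $F\ge0$ is the dc force, $F_{\rm ac}\ge 0$, $f=V'$, and

$$V(u)=\frac{K}{(2\pi)^2}\frac{(1-r^2)^2(1-\cos2\pi u)}{(1+r^2+2r\cos\pi u)^2},\qquad 0<r<1 .$$

We write $T=1/\nu_0$, $B=2+F_{\rm ac}$, $\Lambda=\max|f'|$ and $\Lambda_2=\max|f''|$. "Periodic" means $T$-periodic in time.

**The substrate force.** Put $k=2r/(1+r^2)$ and substitute $\cos\pi u=(\cos\phi-k)/(1-k\cos\phi)$, with $\phi$ running from $0$ to $2\pi$ as $u$ runs from $0$ to $2$. Then $d\phi/du$ is a positive multiple of $1-k\cos\phi$, and

$$f=A(1-k\cos\phi)\sin2\phi,\qquad \frac{df}{d\phi}=A\,P(\cos\phi),\tag{2}$$

$$A=\frac{K(1+r^2)}{2\pi(1-r^2)},\qquad P(\zeta)=-6k\zeta^3+4\zeta^2+4k\zeta-2 .$$

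For all $k\in[0,1]$ we have $P(-1)>0>P(0)$, $P(3/4)>0$ and $P(1)\ge0$. So $P$ has exactly two roots in $(-1,1)$, both simple.

The odd, 2-periodic function $f$ therefore has two local maxima per period, $M_0=f(x_0)$ and $M_1=f(x_1)$. Its minima are at $-x_0$ and at $x_g=2-x_1$. If $b$ denotes the top of the barrier, then $0<x_0<b<x_g<1<x_1<2-b$. The wide well is at $0$ and the narrow well is at $1$.

**Ordered states.** Let $\alpha=\omega/2$ and $\Gamma=\mathbb Z+\alpha\mathbb Z$. We write $u_l=h(l\alpha)$, where $h$ is defined on $\Gamma$ and $h(\theta+1)=h(\theta)+2$. Each *phase* in $\Gamma\cap[0,1)$ labels one particle. If $\alpha=p/N$ in lowest terms, the system is a *ring* of $N$ particles. If $\alpha$ is irrational, it is the infinite chain. A particle with phase in $[0,1)$ is called *wide* if $h<x_g$ and *narrow* if $h>x_g$.

A state is *ordered* if $h$ is nondecreasing, as for $u_l=l\omega$. Its translates $h(\cdot+\gamma)$, $\gamma\in\Gamma$, are then mutually comparable. The elastic force $\Delta h=h(\cdot+\alpha)+h(\cdot-\alpha)-2h$ satisfies $|\Delta h|\le2$, because all spacings lie in $[2\lfloor\alpha\rfloor,2\lfloor\alpha\rfloor+2]$.

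A supersolution satisfies (1) with $\ge$, and a subsolution with $\le$. We use the comparison principle [2,3]: among configurations with $u_l-l\omega$ bounded, a subsolution that starts below a supersolution stays below it. In particular, ordered states remain ordered.

**The sweep.** Let $W$ be an initial segment of $\Gamma\cap[0,1)$. Its *floor* $\underline h_W$ equals $-x_0$ on $W$ and $x_g$ on the rest of $[0,1)$. Its *ceiling* $\overline h_W$ equals $x_0$ on $W$ and $x_1$ on the rest.

Suppose that the floor is a subsolution at $F=0$. The solution that starts from it then increases from period to period. Below the depinning force $F_c$ it converges, phase by phase, to an ordered periodic solution $h_F$. Above $F_c$ it is unbounded.

By comparison, $h_F$ lies below every periodic supersolution that lies above the floor. Hence $h_F$ is nondecreasing in $F$. It is also left-continuous at each phase, since its left limit is a periodic solution above the floor. If the force is raised from $F'$ to $F$, the chain relaxes from $h_{F'}$ to $h_F$. Thus $h_F$ is the state observed in an upward sweep. A *rearrangement* is a discontinuity of $F\mapsto h_F$.

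**The exponent.** The largest LE is

$$\lambda(F)=\lim_{t\to\infty}t^{-1}\ln\sup_\theta\xi(\theta,t),\qquad \dot\xi=L\xi:=\Delta\xi-f'(h_F)\xi,\quad \xi(\cdot,0)=1 .$$

The linear flow preserves positivity, so $\sup\xi$ is its operator norm. On a ring this is the usual definition.

Three elementary facts will be used repeatedly.

**(a)** If a periodic $z$ lies between two positive constants and $\dot z\ge Lz+\sigma z$, then $\lambda\le-\sigma$. To see this, compare $\xi$ with a multiple of $ze^{-\sigma t}$. If $\lambda<0$, Duhamel's formula gives a bounded periodic solution $\psi\ge1/\Lambda$ of $\dot\psi=L\psi+1$.

**(b)** If $z\ge0$ is periodic and $\dot z\ge\Delta z-\Lambda z$, then $z(\theta\pm\alpha,t)\le Hz(\theta,t')$ for all $t,t'$, with $H=(2+\Lambda)e^{2(2+\Lambda)T}$. Indeed, $\dot z\ge-(2+\Lambda)z$ bounds the variation in time, and averaging over a period bounds the means of the neighbors. This applies to the difference of two comparable periodic solutions. If the upper one is driven by a force larger by $\delta$, the difference is at least $\delta/(2+\Lambda)$.

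**(c)** An ordered periodic solution satisfies $|f(h)-F|\le B$ at all times. At any other position the velocity has a fixed sign, so a particle could not return there. In particular, if $M_1>B$, no particle touches $x_g$.

## III. RESULTS

### A. Jumps and rearrangements

In the first theorem the parameters are arbitrary. The floor may be replaced by any ordered pinned or mode-locked state from which the sweep starts.

**Theorem 1.** *Sweep a ring upward through the pinning regime or along a Shapiro step. Beyond the starting point $\lambda\le0$, and $\lambda<0$ for almost every $F$. There is $c_N>0$ such that, if $\lambda(F)<0$, then $\lambda$ stays negative and no rearrangement occurs on $[F,F+c_N\lambda(F)^2]$. In particular, $\lambda$ vanishes at every rearrangement. Every discontinuity of $\lambda$ is a rearrangement.*

*Proof.* Let $\lambda(F)<0$ and $0<\delta\le1/(4\Lambda_2\|\psi\|_\infty^2)$. By Taylor's formula, $h_F+2\delta\psi$ is a supersolution at force $F+\delta$. Hence

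$$0\le h_{F+\delta}-h_F\le2\delta\psi .\tag{3}$$

It follows that $\dot\psi\ge L_{F+\delta}\psi+\frac12$, so $\lambda(F+\delta)<0$ by (a). Equation (3) also gives right-continuity of $h_F$ wherever $\lambda<0$.

Next let $g\le h_F$ be a periodic solution at a lower force. The difference $w=h_F-g$ is bounded below by (b), and $\dot w\ge Lw-\frac12\Lambda_2w^2$. By (a),

$$\lambda(F)\le\tfrac12\Lambda_2\sup w.\tag{4}$$

Both (3) and (4) also hold for the infinite chain.

On a ring, take $g=h_{F-\delta}$ in (4) and let $\delta\to0$. This gives $\lambda\le0$. The monotone function $h_F$ is differentiable for almost every $F$. Its derivative is a nonnegative periodic solution of $\dot\psi=L\psi+1$, so $\lambda<0$ there by (a).

The entries of the monodromy matrix lie between two positive constants. Its Perron vector therefore has comparable components, and summing Duhamel's series gives $\|\psi\|_\infty\le C_N/|\lambda|$. This yields the length $c_N\lambda^2$. The last claim holds because the Perron eigenvalue depends continuously on $h_F$.

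On a step, locked solutions satisfy $h(t+T')=h(t)+2j$ for some integer $j$ and some multiple $T'$ of $T$. Their differences are $T'$-periodic, and the proof is unchanged. ∎

To count rearrangements we must show that particles change wells one at a time. For a particle $\gamma$ that is wide at $F=0$, let its *threshold* $E(\gamma)$ be the supremum of the forces at which it is wide.

**Lemma.** *Let $M_1>B$, and let the floor be a subsolution at $F=0$. Suppose that a time-independent $U\ge\underline h_W$, with $U\le x_1$ on $[0,1)$, satisfies*

$$\sup\,[\Delta U-f(U)]+F^*+F_{\rm ac}<0 .$$

*If $E(\gamma)<F^*$, then $\lambda(E(\gamma))\ge0$, and $E(\gamma')>E(\gamma)$ for every phase $0\le\gamma'<\gamma$.*

*Proof.* Put $F=E(\gamma)$. By left-continuity and (c), particle $\gamma$ is still wide at $F$. If $\lambda(F)<0$, then (3) would keep it wide slightly above $F$. So $\lambda(F)\ge0$.

Let $\epsilon=\gamma-\gamma'$, $\tilde h=h_F(\cdot+\epsilon)$ and $y_0=\min(\tilde h(\cdot,0),U)$. Then $y_0\ge\underline h_W$ and $y_0(\gamma')<x_g$. Let $y(t)$ be the solution that starts from $y_0$.

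Since $U$ is a strict supersolution, $U-y(T)$ has a positive lower bound. The function $z=\tilde h-y\ge0$ satisfies $\dot z\ge\Delta z-\Lambda z$. At $t=0$ it is at least $2-x_0-x_1>0$ on the phases in $[1-\epsilon,1)$. These phases recur along the chain with bounded gaps, so $z(T)$ also has a positive lower bound.

Thus $y(T)\le y_0-\eta$ for some $\eta>0$. The inequality $y(T)\le y_0$ therefore survives a small increase of the force. The solution from the floor then stays below $y_0$ at all multiples of $T$, and particle $\gamma'$ stays wide. ∎

### B. A simulated parameter set

**Theorem 2.** *Let $K=4$, $r=0.7$, $F_{\rm ac}\le0.2$, and let $\nu_0$ be arbitrary. Let $0<\omega<1$ and $W=\Gamma\cap[0,\rho)$, with $\alpha<\rho\le1-\alpha$. Then $F_c\ge1.3$, and the particles with phases in $[\alpha,\rho)$ have pairwise distinct thresholds in $[0,1.3)$.*

*In particular, for $\omega=1/q$ and $\rho=1-\alpha$, there are at least $2q-2$ rearrangements in the pinning regime, and $\lambda=0$ at each. For irrational $\omega$ there are infinitely many.*

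*Proof.* The two roots of $P$ are $0.453\ldots$ and $-0.765\ldots$, and Eq. (2) gives

$$0.86<M_0<0.87,\qquad 0.81<x_0<0.83,\qquad M_1>3.14,\qquad 1.040<x_1<1.041,$$

$$b<0.89,\qquad f(1/2)<0.141,\qquad f(2/3)>0.38 .$$

Since $\rho\le1-\alpha$, on $W$ we have $\Delta\underline h_W\ge x_0-x_1>-0.24$ and $\Delta\overline h_W<0.24$. Also $M_0>0.24+0.2$ and $M_1>B$. So at $F=0$ the floor is a subsolution and the ceiling is a supersolution. All particles of $W$ therefore start wide.

Take $F^*=1.3$. Let $U=2/3$ on $[0,\alpha)$ and $U=x_1$ on $[\alpha,1)$. On these two sets, $\Delta U-f(U)+1.5$ is at most

$$2x_1-2-\tfrac43-0.38+1.5<0\qquad\text{and}\qquad 2+\tfrac23-x_1-3.14+1.5<0,$$

respectively. So $F_c\ge1.3$ and the Lemma applies. It remains to show that at $F=1.3$ no particle with phase in $[\alpha,\rho)$ is wide.

Suppose that one is. Moving forward along the chain, we find such a particle, labeled $u_0$, whose neighbor $u_1$ is narrow. Then $u_{-1}$ is wide and $u_{-2}\ge-x_1$. Put $v_l=\min_tu_l$ and $\Phi(x)=f(x)+2x$. At the time of the minimum, Eq. (1) gives

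$$\Phi(v_l)\ge v_{l-1}+v_{l+1}+1.1 .$$

For $l=0$ we use $f\le M_0$ and obtain $2v_0>v_{-1}+v_1+0.23$. Since $v_{-1}>-0.83$ and $v_1>0.959$, we have $v_0>0$.

If $v_1\le1$, then $f(v_1)\le0$. As $v_2\ge v_1$, the inequality for $l=1$ would give $v_1\ge v_0+1.1$, which is impossible. Hence $v_1>1$ and $2v_0>v_{-1}+1.23$.

If $v_{-1}\le1/2$, the inequality for $l=-1$ gives $2v_{-1}>v_0-0.082$. So $v_{-1}>0.355$ in every case. Averaging the equation for $u_0$ over a period now yields

$$\langle\Phi(u_0)\rangle=\langle u_{-1}\rangle+\langle u_1\rangle+1.3>2.655 .$$

But $\Phi\le M_0+2b<2.65$ on $[-x_0,b]$, and $\Phi<2$ on $[b,x_g]$. This is a contradiction. ∎

On a ring, any configuration between the floor and the ceiling relaxes at $F=0$ to $h_0$. Indeed, the least and the greatest periodic solution between them both satisfy $\sum_l\langle f(u_l)\rangle=0$. Since $f$ is strictly increasing on the intervals concerned, the two coincide.

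For $\omega=1/2$, the initial condition $u_l=l\omega$ of [8] is, after relabeling, such a configuration with $\rho=3/4$. Theorem 2 then guarantees two rearrangements. This is the number of jumps reported in Fig. 7 of [8].

### C. All jumps for strong pinning

Define the intervals

$$J_0=\{x\in[0,b]:f\ge M_0-2B\},$$

$$J_1=\{x\in[1,x_1]:f\ge M_0-2B\}\cup\{x\in[x_1,2-b]:f\ge M_1-2B\}.$$

We call the pinning *strong* if

$$M_0>2B,\qquad M_1>M_0+2B,\qquad f''\le-2\mu<0\ \text{ on }J_0\cup J_1\text{ for some }\mu .\tag{S}$$

**There is an absolute constant $C_0$ such that (S) holds whenever $Kr/(1-r^2)\ge C_0B$.** So (S) covers every $r$ when $K$ is large, and every $K$ when $r$ is near $1$.

To prove this, note that $Kr/(1-r^2)=\pi Ak\le\pi A$. By (2),

$$A(1-1/\sqrt2)\le M_0\le A,\qquad M_1\ge A(1+k/\sqrt2).$$

This gives the first two conditions.

The sign of $f''$ is that of the $\phi$-derivative of $(1-k\cos\phi)P(\cos\phi)$. It is negative at both maxima for every $k\in[0,1]$, because the roots of $P$ are simple. By compactness in $k$, there is an absolute $\eta>0$ such that $f''<0$ wherever $f\ge M_0-\eta A$ on $[0,b]$ or $f\ge M_1-\eta A$ on $[1,2-b]$.

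Finally, on $(1,x_1]$ write $\phi=\pi+s$, where $0<s<\pi/4$. There $f'$ is a positive multiple of

$$(1+k\cos s)\,[\,2(1+k\cos s)\cos2s-k\sin s\sin2s\,].$$

Both factors are nonnegative and decreasing, and the second has negative derivative. So $f''<0$ on $(1,x_1]$ as well.

**Theorem 3.** *Assume (S). Let $\omega$ be arbitrary and $W=\Gamma\cap[0,\rho)$ with $0<\rho\le1$. The particles of $W$ have pairwise distinct thresholds in $[M_0-B,M_0+B]$, and $F_c\ge M_1-B$. Let $\mathcal C$ be the closure of the set of thresholds. The following hold for $0\le F<F_c$.*

*(i) $\lambda=0$ on $\mathcal C$, and $\lambda<0$ off $\mathcal C$. If $F\ge M_0-B$ is not in $\mathcal C$, and $F^+$ is the next point of $\mathcal C\cup\{F_c\}$, then*

$$\lambda(F)\le-2\sqrt{\mu(F^+-F)} .\tag{5}$$

*(ii) On a ring with $n$ particles in $W$, $\lambda$ has exactly $n$ discontinuities. At each of them exactly one particle changes well. For $F$ as in (5),*

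$$c_N\lambda^2\le F^+-F\le\lambda^2/(4\mu).$$

*(iii) For every integer $D\ge1$, the set $\mathcal C$ is covered by $4D+1$ intervals of length $C/D^2$, where $C$ does not depend on $\omega$ or $\rho$.*

*(iv) For irrational $\omega$, $\mathcal C$ is a Cantor set of measure zero and of Hausdorff dimension at most $1/2$. The exponent jumps at the left end of each of its infinitely many gaps. The fraction of narrow particles is a complete devil's staircase: it is continuous in $F$, rises from $1-\rho$ to $1$, and is constant on each gap.*

*Proof.* **Step 1: location of the particles.** The floor is a subsolution because $M_0>B$. For $F\le M_0-B$ the ceiling is a supersolution. Then $W$ stays wide and $f'(h_F)\ge0$, so $\lambda\le0$. For $F<M_0-B$, (c) bounds $f'(h_F)$ away from zero, so $\lambda<0$.

For $F<M_1-B$, the configuration $U=x_1$ on $[0,1)$ is a strict supersolution. For $F>M_0+B$, (c) forbids wide particles. The first assertions now follow from the Lemma, with $F^*$ between $M_0+B$ and $M_1-B$.

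We claim that, for $M_0-B\le F<F_c$, all particles with phases in $[0,1)$ lie in $J_0\cup J_1$. For $F<M_1-B$ this follows from (c) and $h_F\le U$.

For larger $F$, (c) puts them in $J_1+2\mathbb Z$. If a phase $\theta_0\in[0,1)$ reached $J_1+2$ or beyond, the translate $h_F(\cdot+\theta_0-1)$ would lie above the floor. Then $h_F\le h_F(\cdot+\theta_0-1)$. Iterating would send $h_F$ to $-\infty$, which proves the claim.

**Step 2: concavity.** For $x,y$ in the same $J_i$,

$$f(y)-f(x)\le f'(x)(y-x)-\mu(y-x)^2.\tag{6}$$

Let $F$ be as in (5) and $0<\delta<F^+-F$. The states $h_F$ and $h_{F+\delta}$ occupy the same wells. Their difference $z$ is bounded below by (b), and (6) gives

$$\dot z\ge Lz+\mu z^2+\delta\ge Lz+2\sqrt{\mu\delta}\,z .$$

Now (a) yields (5). On a ring $\mathcal C$ is finite, and $\lambda=0$ on it by the Lemma and Theorem 1. Theorem 1 also gives continuity off $\mathcal C$ and the lower bound in (ii). This proves (i) for rings, and (ii).

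**Step 3: gluing.** Call $j+l\alpha$, with $j,l$ integers and $|l|\le2D$, a *cut point*. We show that, for $\gamma'<\gamma$ in $W$,

$$E(\gamma')-E(\gamma)\le C/D^2\quad\text{if }(\gamma',\gamma]\text{ contains no cut point.}\tag{7}$$

The cut points divide $[0,1)$ into at most $4D+1$ intervals, so (7) implies (iii).

Put $F=E(\gamma')$ and $h=h_F$. By the Lemma, the wide phases of $h$ are exactly those in $[0,\gamma']$. Number the wells by their positions. Phase $\theta$ then occupies the well

$$s_{\gamma'}(\theta)=\lfloor\theta\rfloor+\lceil\theta-\gamma'\rceil .$$

We first show that the pattern $s_\gamma$ is locally a translate of $s_{\gamma'}$. Fix $\theta\in\Gamma$ and consider the discrete set $\{j-l\alpha:j\in\mathbb Z,\ |l|\le D\}$. Let $p_1$ be its largest point $\le\theta$, and $p_2$ its smallest point $\ge\theta-\gamma$. Then $p_1-p_2$ is a cut point not exceeding $\gamma$, so $p_1-p_2\le\gamma'$.

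Take $\theta'=\max(p_1,\theta-\gamma+\gamma')$. It satisfies $p_1\le\theta'\le\theta$ and $\theta-\gamma\le\theta'-\gamma'\le p_2$. Hence

$$s_{\gamma'}(\theta'+l\alpha)=s_\gamma(\theta+l\alpha)\qquad\text{for }|l|\le D .$$

Apply this with $\theta=jD\alpha$. For each $j\in\mathbb Z$ we obtain a translate $v^j$ of $h$ whose particle $l$ is in well $s_\gamma(l\alpha)$ whenever $|l-jD|\le D$. For $jD\le l\le(j+1)D$ define

$$y_l=(1-\chi_l)v^j_l+\chi_lv^{j+1}_l,\qquad \chi_l=\sin^2\frac{\pi(l-jD)}{2D}.$$

The difference $z=v^{j+1}-v^j$ has one sign, so (b) applies to $|z|$. On this range $|z|<1$. For $jD<l<(j+1)D$, concavity bounds the residual $R_l=\dot y_l-\Delta y_l+f(y_l)-F-a$ from below:

$$R_l\ge\mu\chi_l(1-\chi_l)z_l^2-\sum_\pm|\chi_{l\pm1}-\chi_l|\,|z_{l\pm1}| .$$

By Taylor's formula,

$$|\chi_{l\pm1}-\chi_l|\le\frac\pi D\sqrt{\chi_l(1-\chi_l)}+\frac{\pi^2}{4D^2}.$$

With $X=\sqrt{\chi_l(1-\chi_l)}\,|z_l|$ we get

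$$R_l\ge\mu X^2-\frac{2\pi H}{D}X-\frac{\pi^2}{2D^2}\ge-\frac{C}{D^2},\qquad C=\pi^2\Big(\frac{H^2}{\mu}+\frac12\Big).$$

At $l=jD$ we have $y_l=v_l^j$ and $|y_{l\pm1}-v^j_{l\pm1}|\le\pi^2/(4D^2)$, so the same bound holds.

Thus $y$ is a periodic supersolution at force $F-C/D^2$. It need not be periodic in $l$, which does not affect the comparison principle. It lies above the floor, and its particles with phases in $[0,\gamma]$ are wide. This proves (7), which is trivial if $F<C/D^2$.

**Step 4: the Cantor set.** Let $\omega$ be irrational. By (iii), $\mathcal C$ has measure zero and dimension at most $1/2$.

Let phases $\gamma_i\in W$ decrease to $\rho_*$. If $\rho_*\in\Gamma$, then (7) gives $E(\gamma_i)\uparrow E(\rho_*)$. If $\rho_*\notin\Gamma$, choose phases $\gamma_i'\uparrow\rho_*$. Then (7) shows that $E(\gamma_i')$ decreases to $\lim E(\gamma_i)$.

Two consequences follow. First, no threshold is isolated, so $\mathcal C$ is a Cantor set. Second, every $F\in\mathcal C$ is a threshold or a limit of thresholds from above.

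A change of well needs a displacement of at least $z_0$, the least distance between two of the intervals $J_0+2j$, $J_1+2j$. By (3), the second consequence therefore forces $\lambda\ge0$ on $\mathcal C$.

By equidistribution, the fraction of wide particles is $\sup\{\gamma:E(\gamma)\ge F\}$, read as $0$ when the set is empty. It is constant on gaps. It is continuous because $\Gamma$ is dense and the thresholds are distinct.

**Step 5: $\lambda\le0$ on $\mathcal C$ for irrational $\omega$.** By Step 1 we may take $F>M_0-B$. Let $h=h_F$, let $W_F$ be its set of wide phases, and put $\rho_F=\sup W_F$.

Let $g$ be the state at force $F-\delta\ge M_0-B$ built on the floor of $W_F$. Then $g\le h$, both occupy the same wells, and $g\uparrow h$ at each phase as $\delta\to0$. By (4), it suffices to show that $w=h-g$ tends to zero uniformly.

Fix a small $\epsilon>0$ in $\Gamma$ and put $z=h(\cdot+\epsilon)-h\le2$. Let $Q$ be the set of phases at which $h(\cdot+\epsilon)$ and $h$ occupy different wells. Modulo 1 and within $\Gamma$,

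$$[1-\epsilon,1)\subset Q\subset[1-\epsilon,1)\cup[\rho_F-\epsilon,\rho_F].$$

So $Q$ cuts the chain into segments of bounded length. We have $z\ge z_0$ on $Q$, and hence $z\ge z_\epsilon>0$ everywhere by (b). Off $Q$, Eq. (6) gives

$$\dot z\ge Lz+\mu z^2,\qquad \dot w\le Lw+\delta .$$

Let $\kappa$ be the maximum of $w/z$ over one segment and one period. Suppose that $\kappa$ exceeds both $\sup_Qw/z_0$ and $\delta/(\mu z_\epsilon^2)$. Then $y=\kappa z-w$ is nonnegative on the segment and at its two bounding sites. It vanishes at some point of the segment, and there

$$0=\dot y\ge Ly+\kappa\mu z^2-\delta>0,$$

a contradiction. Consequently

$$\limsup_{\delta\to0}\,\sup w\le\frac{2}{z_0}\limsup_{\delta\to0}\,\sup_Qw .\tag{8}$$

Let $\rho_*$ be $1$ or $\rho_F$, and let $\theta_0\le\theta<\rho_*$. Since both states are ordered,

$$w(\theta)\le h(\rho_*-0)-g(\theta_0)\to h(\rho_*-0)-h(\theta_0)\qquad(\delta\to0).$$

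The limit is small when $\theta_0$ is close to $\rho_*$. If $\rho_F$ is itself a phase, then $w(\rho_F)\to0$. All these limits are uniform in $t$, because velocities are bounded.

Hence the right side of (8) tends to zero with $\epsilon$, and $\lambda=0$ on $\mathcal C$. Together with (5), this gives a jump at the left end of every gap. ∎

### D. Comparison with the simulations

For integer $\omega$, the initial condition $u_l=l\omega$ has $n=1$. Under (S) there is therefore exactly one jump. Likewise, jumps occur for arbitrarily small $r>0$ once $K$ is large. Their absence in these two situations in [8] is thus a feature of the parameters chosen there.

For $\omega=1/q$ the ring has $2q$ particles. Under (S), a suitable choice of $W$ produces any number of jumps from $1$ to $2q$. By the comparison principle, $F_c$ does not depend on $W$. This is an exact form of the observation in [8] that the number of jumps does not determine the critical force.

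Part (iii) limits what a simulation can resolve. With force resolution $\varepsilon$, only $O(\varepsilon^{-1/2})$ groups of jumps can be separated, however large $q$ is.

## IV. CONCLUSION

In an upward sweep of a finite chain, the largest LE vanishes at every rearrangement. For strong pinning it also counts them: there is one jump for each particle initially in a wide well. Its square is then comparable to the extra force needed for the next rearrangement or for depinning. In the incommensurate chain the pinning regime contains a Cantor set of zeros of the LE and a complete devil's staircase of well occupations, while the average velocity stays zero.

The exact count requires (S). At $K=4$, $r=0.7$ we have proved only a lower bound on the number of rearrangements, and the case $K=4$, $r=0.2$ is covered only by Theorem 1. Resetting the chain at each force, instead of sweeping, may produce further discontinuities, which we have not treated. We do not claim that the dimension bound $1/2$ is sharp.

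## V. APPENDIX

For mass $m>0$, the operator $\partial_t$ in (1) is replaced by $\mathcal D=m\partial_t^2+\partial_t$. We show that, if $4m(2+\Lambda)<1$, Theorems 1 and 3 remain true with different positive constants, including those in (5) and (ii).

Following Baesens and MacKay [15], put $\hat u=u+2m\dot u$. Then

$$2m\dot u=\hat u-u,\qquad 2m\dot{\hat u}=u-\hat u+4m[\Delta u-f(u)+F+a].$$

This system is cooperative and irreducible, so the comparison principle holds for pairs $(u,\hat u)$. Floors and ceilings are taken at rest. The minimum in the Lemma is taken in both components, and $\lambda$ is the growth rate of $(\xi,\hat\xi)$. With $\mathcal D$ in place of $\partial_t$, three points in the proofs need a new argument.

*Positivity.* Let $z\ge0$ be periodic with $\mathcal Dz\ge-(2+\Lambda)z+\eta$, where $\eta\ge0$. Then

$$(1+2m\partial_t)^2z=z+4m\mathcal Dz\ge4m\eta .$$

On periodic functions, $(1+2m\partial_t)^{-1}$ is an average with positive kernel. Hence $z,\hat z\ge4m\eta$, and both stay within a factor $e^{T/2m}$ of their common mean.

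It follows that a periodic supersolution above a periodic subsolution in position is also above it as a pair. It also follows that (b) holds with new constants, and that $y$ in Step 5 cannot vanish.

*Fact (a).* We have

$$\mathcal D(ze^{-st})=e^{-st}(\mathcal Dz-s\hat z+ms^2z),$$

and $\hat z$ is comparable to $z$ for every test function used above. So $\mathcal Dz\ge Lz+\sigma z$, with $\sigma$ in a bounded range, implies $\lambda\le-c\sigma$ if $\sigma\ge0$ and $\lambda\le C|\sigma|$ if $\sigma<0$.

*Fact (c).* Suppose that $f(x)<F-B$ and that a particle of an ordered periodic solution visits $x$. At some visit $\dot u\ge0$, so $(u,\hat u)\ge(x,x)$. Regard $\Delta u+a$ as a given force of size at most $B$. The constant $x$ is then a strict subsolution of the one-particle equation. Hence $u>x$ at all later times, which contradicts periodicity. The case $f(x)>F+B$ is symmetric.

The remaining arguments use only comparison and the linearity of $\mathcal D$, and they are unchanged.
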